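\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[vmargin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T5,T1]{fontenc}
\DeclareTextSymbolDefault{\ohorn}{T5}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Aop}{\mathcal{A}_p^{\mathrm{op}}}
\newcommand{\sh}{\mathbin{\sharp}}
\DeclareMathOperator{\ex}{ex}

\title{A direct proof of the mixed Adem relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahtinen's mixed Adem relations describe the interaction of the additive
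and multiplicative operations on the homology of an $E_\infty$--ring space.
We prove them by a single substitution in the distributive law defining
such a space. We then evaluate the products occurring in the relations by
a closed formula. Finally, we derive Lahtinen's two descriptions of the
homology of a free $E_\infty$-space from the classical one, using neither
modular invariant theory nor a dimension count.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite sets can be added and multiplied, and so can vector bundles and free
modules over a commutative ring. The classifying spaces of these objects
are therefore modelled by $E_\infty$--ring spaces, as is the zeroth space of
an $E_\infty$--ring spectrum. The mod $p$ homology of such a space carries
an additive and a multiplicative family of operations, and computations
require a rule for applying a member of the second family after a member of
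the first. Rules of this kind are called mixed Adem relations. For
Dyer--Lashof operations they are very complicated
\cite[Theorem~II.3.3]{CLM}.

Lahtinen \cite{Lah} found that the complication disappears if one works
instead with the two actions $\circ$ and $\sharp$ of
$R=\bigoplus_{k\geq0}H_\ast(\Sigma_k)$ that arise from the two
$E_\infty$-structures. The relations then read
\[
 r\sh(s\circ x)=\sum\pm\,(r'\sh s)\circ(r''\sh x).
\]
The principal aim of this paper is to give a simpler proof of this theorem,
for all primes, all $r,s\in R$ and all $E_\infty$--ring spaces
(Theorem~\ref{thm:adem}).

The proof in \cite[\S\S5 and 7]{Lah} constructs a lax monoidal structure on
the monad of the additive operad, checks that its structure maps respect the
action of the multiplicative operad, factors $\circ$ through these maps, and
applies an external Cartan formula. We observe that the first three steps
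can be omitted. When all the variables in the distributive law are set
equal, the law becomes the displayed formula, as an equality between points.
It only remains to take homology.

We also simplify two other parts of \cite{Lah}. The first is the evaluation
of the products $r\sh s$. In \cite{Lah} it is done by a recursion, which
uses the mixed Cartan formula of \cite{CLM} and starts, at odd primes, from
four identities. We obtain the four identities as the coefficients of a
single one, and replace the recursion by a closed formula. The second is the
homology of free $E_\infty$-spaces. Like Lahtinen, we start from its
classical description by Dyer--Lashof operations. His argument needs in
addition the bases obtained by Turner \cite{Tur} and Ch{\ohorn}n \cite{Chon}
from modular invariant theory, an auxiliary Bockstein grading, and a
comparison of Poincar\'e series. Ours needs none of these.

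The plan of the paper is the following. Section~\ref{sec:ops} recalls the
operations, and section~\ref{sec:adem} proves the mixed Adem relations from
the definitions. Section~\ref{sec:sharp} evaluates $r\sh s$
(Theorems~\ref{thm:sharp} and~\ref{thm:closed}), and section~\ref{sec:free}
treats free $E_\infty$-spaces (Theorems~\ref{thm:pres} and~\ref{thm:gens}).
The last two sections are independent of each other, and neither is needed
for Theorem~\ref{thm:adem}.

Apart from Theorem~\ref{thm:closed}, the theorems below are Lahtinen's, and
our contribution lies in the proofs. The derivation of mixed relations from
distributivity goes back to Tsuchiya \cite{Tsu}, Madsen \cite{Mad} and May
\cite[II]{CLM}, and a power series formulation at $p=2$ was announced by
Bisson and Joyal \cite{BJ}. The orbit decomposition behind
Theorem~\ref{thm:sharp} is the one in \cite[\S7]{Lah}, and generating series
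with an exterior variable are used in \cite[\S4]{Chon}. The operators
$\hat Q^n$ of section~\ref{sec:free} appear in \cite[\S4]{Lah}.
Lemma~\ref{lm:leading} is a variant of the leading term computations of
\cite{Tur} and \cite[\S\S3--4]{Chon}, and the calculation with Steenrod
operations in its proof follows \cite[\S3]{Lah}.

\subsection*{Notations and conventions}
Homology has coefficients in $\F_p$, and modifications for $p=2$ appear in
square brackets. We work with compactly generated weak Hausdorff spaces and,
as in \cite{CLM}, with nondegenerate basepoints. The coproduct and counit on
homology are written $\psi(x)=\sum x'\otimes x''$ and $\varepsilon$. The
opposite Steenrod algebra $\Aop$ acts on homology; $P^k_\ast$ is dual to
$P^k$ [to $Sq^k$], $\beta$ is the Bockstein, and $\chi$ is the antipode.
The free graded commutative $\F_p$-algebra on $M$ is denoted by $F(M)$.

\section{The operations}\label{sec:ops}

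In this section we recall the definitions of \cite[\S2]{Lah}. Let $\calC$
be an $E_\infty$-operad, with composition $\gamma$. Thus $\calC(0)$ is a
point, and $\calC(n)$ is a contractible free $\Sigma_n$-space of the
homotopy type of a $\Sigma_n$-CW complex. The free $\calC$-space on a point
is $C(\pt)=\bigsqcup_n\calC(n)/\Sigma_n$, and we identify its homology with
the coalgebra $R=\bigoplus_nH_\ast(\Sigma_n)$.

\begin{definition}\label{def:circ}
For a space $X$ with a $\calC$-action $\theta$, define
\[
 \circ\colon C(\pt)\times X\longrightarrow X,\qquad
 [c]\circ x=\theta(c;x,\dots,x).
\]
The induced map $R\otimes H_\ast(X)\to H_\ast(X)$ is also written $\circ$.
\end{definition}

For $X=C(\pt)$ we have $[c]\circ[d]=[\gamma(c;d,\dots,d)]$. By the
associativity and unit axioms for $\gamma$ and $\theta$, this makes $C(\pt)$
a monoid acting on every $\calC$-space $X$. Hence $(R,\circ)$ is a ring,
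with unit $[1]\in H_0(\Sigma_1)$, and $H_\ast(X)$ is a module over it.
Juxtaposition and powers always refer to the Pontryagin product on
$H_\ast(X)$, which is defined by a point $c_2\in\calC(2)$ and has unit $1$.

Let $\pi$ be the additive group of $\F_p$, embedded in $\Sigma_p$ by
translations. The Hopf algebra $H_\ast(\pi)$ has a standard basis
$e_0,e_1,\dots$. It equals $\Lambda(e_1)\otimes\Gamma(e_2)$, where $e_{2k}$
is the $k$-th divided power of $e_2$ and $e_{2k+1}=e_1e_{2k}$ [it equals
$\Gamma(e_1)$, with divided powers $e_k$]. For $\epsilon\in\{0,1\}$ and
$n\geq\epsilon$, let $E^\epsilon_n\in H_\ast(\Sigma_p)$ be the image of
$e_{2(p-1)n-\epsilon}$ [only $\epsilon=0$ is allowed, and $E^0_n$ is the
image of $e_n$]. These classes form a basis of $H_\ast(\Sigma_p)$, and the
maps $x\mapsto E^\epsilon_n\circ x$ are the \emph{$E$-operations}.

\section{The mixed Adem relations}\label{sec:adem}

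We now prove the main theorem. Let $(\calC,\calG)$ be an $E_\infty$-operad
pair \cite[Definition~4.2]{MayBi}, with structure maps
\[
 \lambda\colon\calG(m)\times\calC(n_1)\times\dots\times\calC(n_m)
 \longrightarrow\calC(n_1\cdots n_m).
\]

\begin{definition}[{\cite[\S1]{MayWhat}}]
An \emph{$E_\infty$--ring space} is a space $X$ with a $\calC$-action
$\theta$ and a $\calG$-action $\xi$ satisfying the distributive law
\begin{equation}\label{eq:dist}
\begin{split}
 &\xi\Bigl(g;\bigl(\theta(c_a;x_{a,1},\dots,x_{a,n_a})\bigr)_{1\leq a\leq m}\Bigr)\\
 &\qquad=\theta\Bigl(\lambda(g;c_1,\dots,c_m);
 \bigl(\xi(g;x_{1,b_1},\dots,x_{m,b_m})\bigr)_{(b_1,\dots,b_m)}\Bigr)
\end{split}
\end{equation}
for all $g\in\calG(m)$, $c_a\in\calC(n_a)$ and $x_{a,b}\in X$. The tuples
$(b_1,\dots,b_m)$, $1\leq b_a\leq n_a$, are listed lexicographically.
\end{definition}

This is the explicit form of the definition in \cite[\S7]{Lah}. Applying
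Definition~\ref{def:circ} to $\xi$ gives a map
\[
 \sharp\colon G(\pt)\times X\longrightarrow X,\qquad
 [g]\sh x=\xi(g;x,\dots,x),
\]
where $G(\pt)=\bigsqcup_m\calG(m)/\Sigma_m$. As $H_\ast(G(\pt))=R$, we
obtain a second action $\sharp$ of $R$ on $H_\ast(X)$. The operad $\calG$
acts on $C(\pt)$ through $\lambda$, so that
\[
 [g]\sh[c]=[\lambda(g;c,\dots,c)],
\]
and this defines $r\sh s\in R$ for $r,s\in R$.

\begin{theorem}[Mixed Adem relations]\label{thm:adem}
If $X$ is an $E_\infty$--ring space, $r,s\in R$ and $x\in H_\ast(X)$, then
\[
 r\sh(s\circ x)=\sum(-1)^{\deg(s)\deg(r'')}(r'\sh s)\circ(r''\sh x).
\]
\end{theorem}

\begin{proof}
In \eqref{eq:dist}, take every $c_a$ to be the same point $c$ and every
$x_{a,b}$ to be the same point $y$. All entries
$\xi(g;x_{1,b_1},\dots,x_{m,b_m})$ then equal $[g]\sh y$, and the equation
reads
\[
 [g]\sh([c]\circ y)=([g]\sh[c])\circ([g]\sh y).
\]
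In other words, with $d([g],[c],y)=([g],[c],[g],y)$, the diagram
\[\xymatrix{
 G(\pt)\times C(\pt)\times X\ar[r]^-{1\times\circ}\ar[d]_d
 &G(\pt)\times X\ar[r]^-{\sharp}&X\ar@{=}[d]\\
 G(\pt)\times C(\pt)\times G(\pt)\times X\ar[r]^-{\sharp\times\sharp}
 &C(\pt)\times X\ar[r]^-{\circ}&X
}\]
commutes. The theorem follows on applying homology, since
\[
 d_\ast(r\otimes s\otimes x)
 =\sum(-1)^{\deg(s)\deg(r'')}r'\otimes s\otimes r''\otimes x.\qedhere
\]
\end{proof}

\begin{remark}
The proof uses neither the operad compositions nor the contractibility of
the operads. It therefore works for any operad pair and any field of
coefficients, with $r\in H_\ast(G(\pt))$ and $s\in H_\ast(C(\pt))$.
Lahtinen's intermediate result that $\circ\colon C(\pt)\times X\to X$ is a
map of $\calG$-spaces is also a case of \eqref{eq:dist}, namely the one
where $x_{a,b}$ depends only on $a$.
\end{remark}

\section{The $\sharp$-product}\label{sec:sharp}

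Our goal in this section is to evaluate the products $r\sh s$ that occur in
Theorem~\ref{thm:adem}. We do so by attaching a power series to each finite
set with an action of $V=\pi^n$.

Take graded commuting variables $s_1,\dots,s_n$ of degree $-2$ and
$\sigma_1,\dots,\sigma_n$ of degree $-1$, and put $u_i=(s_i,\sigma_i)$
[take only $u_i=s_i$, of degree $-1$]. All products and coproducts are
extended linearly over these variables, with the Koszul sign rule. For an
$\F_p$-linear combination $u=(s,\sigma)$ of the $u_i$, let
\[
 e(u)=\sum_{k\geq0}s^k(e_{2k}+\sigma e_{2k+1})
 \qquad\Bigl[e(u)=\sum_{k\geq0}s^ke_k\Bigr],
\]
and let $E(u)$ be its image under $H_\ast(\pi)\to H_\ast(\Sigma_p)$. The
Hopf algebra structure of $H_\ast(\pi)$ is expressed by
\begin{equation}\label{eq:hopf}
 \psi e(u)=e(u)\otimes e(u),\qquad e(u)e(v)=e(u+v).
\end{equation}
The series $e_V=e(u_1)\times\dots\times e(u_n)$ thus satisfies
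$\psi e_V=e_V\otimes e_V$, and its coefficients form a basis of $H_\ast(V)$.
A finite $V$-set $A$ determines a homomorphism $V\to\Sigma_{|A|}$ up to
conjugacy. We write $E[A]$ for the image of $e_V$, a series with
coefficients in $R$.

\begin{lemma}\label{lm:sets}
For finite $V$-sets $A$ and $B$,
\begin{gather*}
 E[A\sqcup B]=E[A]\,E[B],\qquad E[A\times B]=E[A]\circ E[B],\\
 E[B^A]=E[A]\sh E[B].
\end{gather*}
If $U\leq V$ is the common kernel of linearly independent forms
$\ell_1,\dots,\ell_k$, then
\[
 E[V/U]=E(\ell_1(u_1,\dots,u_n))\circ\dots\circ E(\ell_k(u_1,\dots,u_n)).
\]
\end{lemma}

\begin{proof}
The three products on $R$ come from the maps
$(c,d)\mapsto\gamma(c_2;c,d)$, $(c,d)\mapsto\gamma(c;d,\dots,d)$ and
$(g,d)\mapsto\lambda(g;d,\dots,d)$. These are maps between contractible free
spaces, equivariant for the homomorphisms from $\Sigma_A\times\Sigma_B$ to
$\Sigma_{A\sqcup B}$, $\Sigma_{A\times B}$ and $\Sigma_{B^A}$. The products
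are therefore induced by these homomorphisms. In each case $V$ acts through
$V\to V\times V\to\Sigma_A\times\Sigma_B$, so the first three formulas
follow from $\psi e_V=e_V\otimes e_V$.

A linear form $\ell\colon V\to\pi$ is a sum of coordinate projections, so
\eqref{eq:hopf} gives $\ell_\ast e_V=e(\ell(u_1,\dots,u_n))$. This is the
last formula for $k=1$. The general case follows from
$V/U\cong\prod_jV/\ker\ell_j$.
\end{proof}

\begin{theorem}\label{thm:sharp}
With $u=u_1$ and $v=u_2$, we have
\begin{equation}\label{eq:sharp}
 E(u)\sh E(v)=\bigl(E(u)\circ E(v)\bigr)^{p^{p-2}-1}
 \prod_{c=0}^{p-1}E(cu+v).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:sets}, the left side is the series of the set of functions
$f\colon\F_p\to\F_p$, on which $(a,b)\in\pi^2$ acts by
$f(x)\mapsto f(x-a)+b$. If a nonzero $(a,b)$ fixes $f$, then $a\neq0$ and
$f$ is affine. The affine functions of slope $-c$ form one orbit, on which
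$(a,b)$ adds $ca+b$ to the constant term. This orbit contributes the factor
$E(cu+v)$. The other $p^p-p^2$ functions lie in free orbits, and each free
orbit contributes $E(u)\circ E(v)$.
\end{proof}

\begin{remark}
For $p=2$, \eqref{eq:sharp} is the identity given in \cite[\S7]{Lah}. To
recover the four identities given there for odd $p$, write $u=(s,\sigma)$,
$v=(t,\tau)$ and $E(u)=\tilde E^0(s)+\sigma\tilde E^1(s)$. Put
$Y^{\epsilon\delta}=[p^{p-2}-1]\circ\tilde E^\epsilon(s)\circ\tilde E^\delta(t)$,
where $[N]=[1]^N$ is the series of the trivial $V$-set with $N$ elements.
Let $\Pi=\prod_{c=0}^{p-1}\tilde E^0(cs+t)$, and let subscripts on $\Pi$
list the factors in which $\tilde E^0$ is replaced by $\tilde E^1$. The two
factors on the right of \eqref{eq:sharp} are then
\begin{gather*}
 Y^{00}+\tau Y^{01}+\sigma Y^{10}-\sigma\tau Y^{11},\\
 \Pi+\sum_k(k\sigma+\tau)\Pi_k+\sigma\tau\sum_{l<k}(k-l)\Pi_{l,k}.
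\end{gather*}
Comparing the coefficients of $1$, $\tau$, $\sigma$ and $-\sigma\tau$ yields
\begin{align*}
 \tilde E^0(s)\sh\tilde E^0(t)&=Y^{00}\Pi,\\
 \tilde E^0(s)\sh\tilde E^1(t)&=Y^{01}\Pi+Y^{00}\textstyle\sum_k\Pi_k,\\
 \tilde E^1(s)\sh\tilde E^0(t)&=Y^{10}\Pi+Y^{00}\textstyle\sum_kk\Pi_k,\\
 \tilde E^1(s)\sh\tilde E^1(t)&=Y^{11}\Pi-Y^{01}\textstyle\sum_kk\Pi_k
   +Y^{10}\sum_k\Pi_k-Y^{00}\sum_{l<k}(k-l)\Pi_{l,k}.
\end{align*}
\end{remark}

The same method applies to any two $V$-sets.

\begin{theorem}\label{thm:closed}
For finite $V$-sets $A$ and $B$, we have
$E[A]\sh E[B]=\prod_{U\leq V}E[V/U]^{N_U}$, where
\[
 N_U=\frac1{|V/U|}\sum_{U\leq W\leq V}(-1)^{\dim W/U}\,
 p^{\binom{\dim W/U}{2}}\prod_{[a]\in A/W}|B^{W_a}|.
\]
Here $B^{W_a}$ is the fixed set of the stabilizer of $a$ in $W$.
\end{theorem}

\begin{proof}
The last product counts the $W$-maps $A\to B$, that is, the points of $B^A$
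whose stabilizer contains $W$. The coefficient in front of it is the
M\"obius function of the lattice of subspaces \cite[\S3.10]{Sta}. The sum
therefore counts the points with stabilizer exactly $U$, so $B^A$ has $N_U$
orbits of type $V/U$. Now apply Lemma~\ref{lm:sets}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:closed} evaluates every product $r\sh s$. Indeed, by a
theorem of Quillen \cite[\S3]{Qui}, a class in $H^\ast(\Sigma_k)$ vanishes
if it vanishes on all elementary abelian $p$-subgroups. Dually, $R$ is
spanned by the coefficients of the series $E[A]$. Given a $V_1$-set $A$ and
a $V_2$-set $B$, regard both as $(V_1\times V_2)$-sets. Their series then
involve disjoint sets of variables. Hence the $\sharp$-product of a
coefficient of $E[A]$ with a coefficient of $E[B]$ is, up to the Koszul
sign, a coefficient of $E[A]\sh E[B]$.
\end{remark}

\section{Free $E_\infty$-spaces}\label{sec:free}

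In this section we describe the homology of the free $\calC$-space
$\tilde CZ$ on a pointed space $(Z,z_0)$. We state the two results first,
then list the classical facts on which they depend, and then give the
proofs.

Let $i\colon Z\to\tilde CZ$ be the natural map, and fix a homogeneous basis
$\{z_\alpha\}$ of $H_\ast(Z)$ containing $z_{\alpha_0}=[z_0]$. Let
$\calE[n]\subset R$ be the span of the $n$-fold $\circ$-products of classes
in $H_\ast(\Sigma_p)$. The ring $\calE=\bigoplus_n\calE[n]$ acts faithfully
on $H_\ast(C(\pt))$, so it is the algebra generated by the $E$-operations.
Since $\circ$ is induced by a map of spaces, it is a map of coalgebras and
satisfies the Cartan formula for $\Aop$. In particular $\calE[n]$ is closed
under $\psi$ and $\Aop$.

Put $M=\calE\otimes H_\ast(Z)$. It is a coalgebra, on which $\calE$ acts
through the first factor and $\Aop$ acts diagonally. These structures extend
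to $F(M)$ by multiplicativity and the Cartan formulas. For $x\in M$ and
$n\geq0$, define
\begin{equation}\label{eq:qhat}
 \hat Q^nx=\sum_{k\geq0}(-1)^{n+k}E^0_{n+k}\circ(\chi P^k)_\ast x\in M.
\end{equation}

\begin{theorem}\label{thm:pres}
The ring map $\rho\colon F(M)\to H_\ast(\tilde CZ)$ with
$\rho(r\otimes z)=r\circ i_\ast z$ is a surjective map of $\calE$- and
$\Aop$-bialgebras. Its kernel is generated as a ring ideal by the following
relations, for $r\in\calE$ and $x\in M$:
\begin{align*}
 r\otimes[z_0]&=\varepsilon(r)1,\\
 \hat Q^nx&=x^p&&\text{if }\deg x=2n,\\
 \hat Q^nx&=0&&\text{if }\deg x>2n,\\
 \beta\hat Q^nx&=0&&\text{if }\deg x\geq2n\text{ and }n\geq1.
\end{align*}
{\upshape[}Replace $2n$ by $n$ and omit the last relation.{\upshape]}
\end{theorem}

Written out using \eqref{eq:qhat}, these are the relations of
\cite[\S4]{Lah}.

By a \emph{sequence} we mean
$I=((\epsilon_1,i_1),\dots,(\epsilon_n,i_n))$ with $n\geq0$,
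$\epsilon_a\in\{0,1\}$ [$\epsilon_a=0$] and $i_a\geq\epsilon_a$. We write
$I'$ for $I$ with its first entry removed, and put
\[
 E_{\langle I\rangle}=E^{\epsilon_1}_{j_1}\circ\dots\circ E^{\epsilon_n}_{j_n},
 \qquad j_a=p^{a-1}i_a-\epsilon_a\frac{p^{a-1}-1}{p-1}.
\]

\begin{theorem}\label{thm:gens}
The ring $H_\ast(\tilde CZ)$ is free graded commutative on the classes
$E_{\langle I\rangle}\circ i_\ast z_\alpha$, where $\alpha\neq\alpha_0$ and
$I$ either is empty or satisfies $i_1\leq\dots\leq i_n$ and
\[
 \epsilon_2+\dots+\epsilon_n+\deg z_\alpha<2i_1\qquad[\deg z_\alpha<i_1].
\]
\end{theorem}

For a sequence $S=((\epsilon_a,s_a))$, let
$Q^S=\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_n}Q^{s_n}$ be the
iterated Dyer--Lashof operation. The factor $\beta^\epsilon Q^s$ has degree
$2(p-1)s-\epsilon$ [degree $s$]. We well-order the sequences of a given
length by comparing the degrees of the factors lexicographically from the
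left. Recall that $S$ is \emph{admissible} if
$s_a\leq ps_{a+1}-\epsilon_{a+1}$ for all $a<n$. Put
\[
 \ex(S)=2s_1-\deg Q^{S'}\quad[\ex(S)=s_1-\deg Q^{S'}],
 \qquad\ex(\emptyset)=\infty;
\]
this is $e(S)+b(S)$ in the notation of \cite{CLM}. Call $(S,\alpha)$
\emph{basic} if $\alpha\neq\alpha_0$, $S$ is admissible and
$\ex(S)>\deg z_\alpha$. We use the following classical results.

\begin{enumerate}
\item[(a)] \emph{Instability} \cite[Theorem~I.1.1]{CLM}. We have $Q^nx=x^p$
if $\deg x=2n$, and $Q^nx=0$ if $\deg x>2n$ [with $n$ in place of $2n$].

\item[(b)] \emph{The Adem relations} \cite[Theorem~I.1.1]{CLM}. For
$a>pb-\delta$, the operation $Q^a\beta^\delta Q^b$ is a linear combination
of terms $Q^{a+b-k}\beta^\delta Q^k$ with $pk\geq a+\delta$ and, if
$\delta=1$, terms $\beta Q^{a+b-k}Q^k$ with $pk\geq a$.

\item[(c)] \emph{The classical description}
\cite[Theorem~I.4.1 and p.~42]{CLM}. The ring $H_\ast(\tilde CZ)$ is free
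graded commutative on the classes $Q^Si_\ast z_\alpha$ with $(S,\alpha)$
basic.

\item[(d)] \emph{The diagonal formula} \cite[Proposition~9.1]{May70}.
Composed with $\theta_\ast$, the formula for the map
$B\pi\times X\to E\pi\times_\pi X^p$ in homology states that
\[
 (-1)^nE^0_n\circ x=\sum_{k\geq0}Q^{n+k}P^k_\ast x
\]
for every $\calC$-space $X$ and $x\in H_\ast(X)$.
\end{enumerate}

In (b), the terms of the first kind have $k>b$ and those of the second have
$k\geq b$. So each Adem relation, and its composite with $\beta$, lowers the
degree of the left factor. By induction,
\begin{equation}\label{eq:straighten}
 Q^S\in\operatorname{span}\{Q^T\mid T\text{ admissible},\ T\leq S\}.
\end{equation}
Since $\beta E^0_n=E^1_n$ for odd $p$ and $n\geq1$, applying $\beta$ to (d)
extends it to
\begin{equation}\label{eq:eq}
 (-1)^nE^\epsilon_n\circ x=\sum_{k\geq0}\beta^\epsilon Q^{n+k}P^k_\ast x
 -\epsilon\sum_{k\geq0}Q^{n+k}P^k_\ast\beta x.
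\end{equation}
Finally, (d) and the defining property of $\chi$ give
\begin{equation}\label{eq:qe}
 Q^nx=\sum_{k\geq0}(-1)^{n+k}E^0_{n+k}\circ(\chi P^k)_\ast x.
\end{equation}

The idea of the proof of Theorem~\ref{thm:pres} is to span $M$ by the
elements
\[
 q_{S,\alpha}=\beta^{\epsilon_1}\hat Q^{s_1}\cdots
 \beta^{\epsilon_n}\hat Q^{s_n}([1]\otimes z_\alpha),
\]
to which the relations apply directly. Write
$M_{<d}=\calE\otimes H_{<d}(Z)$.

\begin{lemma}\label{lm:span}
The classes $Q^S[1]$ with $S$ admissible of length $n$ span $\calE[n]$, and
\begin{equation}\label{eq:cong}
 q_{S,\alpha}\equiv Q^S[1]\otimes z_\alpha\pmod{M_{<\deg z_\alpha}}.
\end{equation}
Hence $M_{<d}$ is spanned by the $q_{S,\alpha}$ with $S$ admissible and
$\deg z_\alpha<d$.
\end{lemma}

\begin{proof}
As $\calE[n-1]$ is closed under $\Aop$, equations \eqref{eq:eq} and
\eqref{eq:qe} show that
$\calE[n]=\sum_{\epsilon,s}\beta^\epsilon Q^s\calE[n-1]$. The first claim
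follows by induction and \eqref{eq:straighten}. The subspace $M_{<d}$ is
closed under $\calE$ and $\Aop$. Modulo $M_{<d}$, both act on
$\calE\otimes H_d(Z)$ through the first factor, so comparing \eqref{eq:qhat}
with \eqref{eq:qe} gives \eqref{eq:cong}. The last claim follows by
induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
The restriction of $\rho$ to $M$ is an $\calE$- and $\Aop$-linear map of
coalgebras. By \eqref{eq:qe} it carries $\hat Q^n$ to $Q^n$, and so
$\rho(q_{S,\alpha})=Q^Si_\ast z_\alpha$. The listed relations hold in
$H_\ast(\tilde CZ)$: the first because $\calC$ fixes the basepoint, and the
others by (a) and $\beta(y^p)=0$. Thus $\rho$ factors through the quotient
$\bar F$ of $F(M)$ by these relations.

Suppose that $S$ is admissible but $(S,\alpha)$ is not basic. If
$\alpha=\alpha_0$, then $q_{S,\alpha}$ lies in $\calE\otimes[z_0]$ and is a
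scalar in $\bar F$. Otherwise $S$ is nonempty and
$\deg q_{S',\alpha}\geq2s_1$ [$\geq s_1$], so that
$q_{S,\alpha}=\beta^{\epsilon_1}\hat Q^{s_1}q_{S',\alpha}$ equals $0$ or
$q_{S',\alpha}^p$ in $\bar F$. By induction on the length of $S$:
\begin{enumerate}
\item[$(\ast)$] For admissible $S$, the image of $q_{S,\alpha}$ in $\bar F$
is a scalar or a power of some $q_{T,\alpha}$, where $(T,\alpha)$ is basic
and $T$ is a final segment of $S$.
\end{enumerate}
By $(\ast)$ and Lemma~\ref{lm:span}, the first map in
\[
 F\bigl(q_{S,\alpha}\mid(S,\alpha)\text{ basic}\bigr)
 \longrightarrow\bar F\longrightarrow H_\ast(\tilde CZ)
\]
is onto. The composite is an isomorphism by (c), so both maps are
isomorphisms.

The map $\rho$ respects coproducts, counits and $\Aop$ because it does so on
the generating subspace $M$. Its $\calE$-linearity follows in the same way
from $r\circ1=\varepsilon(r)1$ and the Cartan formula
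\[
 r\circ(xy)=\sum(-1)^{\deg(r'')\deg(x)}(r'\circ x)(r''\circ y).
\]
To verify this formula, note that each side is induced by a map
$([c],a,b)\mapsto\theta(f(c);a,b,\dots,a,b)$, where $f(c)$ is
$\gamma(c;c_2,\dots,c_2)$ on the left and a shuffle of $\gamma(c_2;c,c)$ on
the right. The two maps $f\colon\calC(k)\to\calC(2k)$ are equivariant for
the same homomorphism $\Sigma_k\to\Sigma_{2k}$. They are equivariantly
homotopic because the source is free and the target is contractible.
\end{proof}

To prove Theorem~\ref{thm:gens}, we show that its generators are related to
those of (c) by a triangular substitution. Given a sequence $I$, define a
sequence $I^\ast=((\epsilon_a,s_a))$ by the descending recursion
\begin{equation}\label{eq:star}
 s_a=i_a+\sum_{b>a}\bigl((p-1)s_b-\epsilon_b\bigr).
\end{equation}

\begin{lemma}\label{lm:leading}
We have $\sum_as_a=\sum_aj_a$, and
\[
 E_{\langle I\rangle}\in\pm Q^{I^\ast}[1]
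 +\operatorname{span}\{Q^T[1]\mid T\text{ admissible},\ T<I^\ast\}.
\]
\end{lemma}

\begin{proof}
We use induction on the length $n$, the case $n=0$ being trivial. We have
$E_{\langle I\rangle}=E^{\epsilon_1}_{i_1}\circ r$, where $r$ arises from
$E_{\langle I'\rangle}$ by replacing each factor $E^\epsilon_j$ with
$E^\epsilon_{pj-\epsilon}$. This raises the index of the factor by
$m=(p-1)j-\epsilon$. Let $\ell$ be the sum of these numbers $m$. The first
claim for $I'$ and \eqref{eq:star} give $s_1=i_1+\ell$, and the first claim
for $I$ follows.

Dualizing the Steenrod action on $H^\ast(\pi)$ gives
\[
 P^k_\ast E^\epsilon_h=\binom{(p-1)(h-k)-\epsilon}{k}E^\epsilon_{h-k},
\]
where the right side is zero if the upper entry is less than $k$. Hence
$P^k_\ast E^\epsilon_{pj-\epsilon}$ equals $E^\epsilon_j$ for $k=m$ and
vanishes for $k>m$. For odd $p$, it also follows that
$P^k_\ast\beta E^\epsilon_{pj-\epsilon}=0$ for $k\geq m$. By the Cartan
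formula, $P^\ell_\ast r=E_{\langle I'\rangle}$, while $P^k_\ast r=0$ for
$k>\ell$ and, for odd $p$, $P^k_\ast\beta r=0$ for $k\geq\ell$. Equation
\eqref{eq:eq} now gives
\[
 (-1)^{i_1}E_{\langle I\rangle}\in
 \beta^{\epsilon_1}Q^{s_1}E_{\langle I'\rangle}
 +\sum_{\delta,\ s<s_1}\beta^\delta Q^s\calE[n-1].
\]
Apply the induction hypothesis to the first term and Lemma~\ref{lm:span} to
the others. The result is $\pm Q^{I^\ast}[1]$ plus a combination of classes
$Q^T[1]$ with $T<I^\ast$, and by \eqref{eq:straighten} we may take these $T$
to be admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gens}]
From \eqref{eq:star} we get
\begin{gather*}
 ps_{a+1}-\epsilon_{a+1}-s_a=i_{a+1}-i_a,\\
 \ex(I^\ast)=2i_1-\epsilon_2-\dots-\epsilon_n\qquad[\ex(I^\ast)=i_1].
\end{gather*}
So $(I^\ast,\alpha)$ is basic for each pair $(I,\alpha)$ in the theorem.
Conversely, for a basic pair $(S,\alpha)$, equation \eqref{eq:star}
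determines integers $i_a$, and the same identities show that
$1\leq i_1\leq\dots\leq i_n$. Thus $(I,\alpha)\mapsto(I^\ast,\alpha)$ is a
bijection onto the basic pairs.

Well-order the basic pairs first by $\deg z_\alpha$, then by some
well-ordering of the indices $\alpha$, then by the length of $S$, and then
by the order on sequences. By Lemma~\ref{lm:leading} and \eqref{eq:cong},
the element $E_{\langle I\rangle}\otimes z_\alpha$ is the sum of
$\pm q_{I^\ast,\alpha}$, a combination of elements $q_{T,\alpha}$ with
$T<I^\ast$ admissible, and an element of $M_{<\deg z_\alpha}$. Applying
$\rho$ and using Lemma~\ref{lm:span} and $(\ast)$, we find that
\[
 E_{\langle I\rangle}\circ i_\ast z_\alpha=\pm Q^{I^\ast}i_\ast z_\alpha
 +(\text{a polynomial in earlier generators from (c)}).
\]
By induction along the well-ordering, a homogeneous substitution of this
form is an automorphism of the free graded commutative algebra on each
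initial segment of the generators. It therefore carries the free generators
of (c) to free generators.
\end{proof}

\end{document}
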